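\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{induction}{Induction hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Loc}{\mathrm{Loc}}

\begin{document}

\title[Multi-particle bootstrap estimates]{A single recursion for the bootstrap
estimates of the multi-particle Anderson model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
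We give a short, self-contained proof of the bootstrap multiscale analysis of
Klein and Nguyen for the multi-particle Anderson model. One quadratic recursion,
for a fractional moment of order $1/\log L_0$ with $L_0$ the initial scale,
replaces the four multiscale analyses, and the subexponential probability bounds
become exponential. The theorem is proved for each given model. The uniformity of
its constants in the single-site distribution is obtained in a weaker form than
originally stated; part of the original uniformity is shown to be false.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Localization for a fixed number of interacting lattice particles in a random
potential was established by Chulaevsky and Suhov \cite{CS1,CS2,CS3} using
multiscale analysis, and by Aizenman and Warzel \cite{AW} using the fractional
moment method of \cite{AM,ASFH}. Klein and Nguyen \cite{KN} then adapted the
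bootstrap of Germinet and Klein \cite{GK} to this setting. Their input is very
weak: polynomial decay of the Green function at one scale, with a probability that
need not improve with the scale. Their proof runs four multiscale analyses for each
number of particles. The other schemes known to us prove different statements.
The fixed-energy analysis of \cite{C2} starts from polynomially small
probabilities, the recursions of \cite{AW,FW} start from the smallness of a moment
of fixed order, and the single scaling algorithm of \cite{C3} treats one particle
and gives almost exponential decay.

Here we derive the theorem of Klein and Nguyen, with exponential probability
bounds, from one recursion. The argument has no resonant boxes, no counting or
merging of bad boxes, and no induction over energy intervals.

The model is the following.

\begin{definition}
The $n$-particle Anderson model is the operator on $\ell^2(\Z^{nd})$
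\begin{equation}
H^{(n)}=-\Delta+\sum_{i=1}^n\omega_{x_i}+\sum_{1\le i<j\le n}\widetilde U(x_i-x_j),
\qquad x=(x_1,\dots,x_n)\in(\Z^d)^n,
\end{equation}
where:
\begin{enumerate}[(i)]
\item $(-\Delta\psi)(x)=\sum_{\|y-x\|_1=1}(\psi(x)-\psi(y))$;
\item the $\omega_u$, $u\in\Z^d$, are independent, with a common density $\rho$
that is bounded and compactly supported;
\item $\widetilde U\colon\Z^d\to\R$ is even and vanishes for $\|u\|_\infty>r_0$.
\end{enumerate}
\end{definition}

Our notation is as follows.
\begin{enumerate}[(i)]
\item $M$ is any number with $M\ge\|\rho\|_\infty$. The symbol $\|\cdot\|$ denotes
the maximum norm for points and the operator norm for matrices.
\item For $a\in(\R^d)^n$ we put $S_a=\{a_1,\dots,a_n\}$, and $d_H(a,b)$ is the
Hausdorff distance between $S_a$ and $S_b$.
\item The \emph{box} of side $L$ with center $a\in\R^{nd}$ is
$\Lambda_L^{(n)}(a)=\{x\in\Z^{nd}:\|x-a\|\le L/2\}$. A \emph{rectangle} is a
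product of $nd$ sets $[\alpha,\beta]\cap\Z$ with $\alpha,\beta\in\Z$, and its
\emph{sides} are the numbers $\beta-\alpha$. Thus a box of side $L$ is a rectangle
with sides in $[L-2,L]$.
\item For finite $\Lambda\subset\Z^{nd}$, $H_\Lambda$ is the restriction of the
matrix $H^{(n)}$ to $\Lambda$. It involves only the $\omega_u$ with
$u\in\Pi\Lambda:=\bigcup_{x\in\Lambda}S_x$. The resolvent
$G_\Lambda(E)=(H_\Lambda-E)^{-1}$ is real symmetric, with entries
$G_\Lambda(E;x,y)$. We omit $E$ when it is fixed.
\end{enumerate}

Two notions of good box are needed.

\begin{definition}
Let $\Lambda$ be a box of side $L$. It is \emph{$(\theta,E)$-suitable} if
$E\notin\sigma(H_\Lambda)$ and $|G_\Lambda(E;x,y)|\le L^{-\theta}$ whenever
$\|x-y\|\ge L/100$. It is \emph{$(m,E)$-regular} if the same holds with
$e^{-m\|x-y\|}$ in place of $L^{-\theta}$. We write
\begin{equation}
q_n(L,\theta)=\sup_{E\in\R}\ \sup_{a\in\R^{nd}}
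\P\bigl\{\Lambda_L^{(n)}(a)\text{ is not $(\theta,E)$-suitable}\bigr\},
\qquad q_n(L)=q_n(L,nd+1).
\end{equation}
\end{definition}

\begin{theorem}\label{main}
There are numbers $p_0(n)=p_0(d,n)>0$ with the following property. For every model
and every $N\in\N$ there is $\mathcal L<\infty$ such that, if
\begin{equation}\label{hyp}
q_n(L_0,\theta)\le p_0(n),\qquad n=1,\dots,N,
\end{equation}
for some $L_0\ge\mathcal L$ and $\theta\ge Nd+1$, then there are $m>0$ and
$L_*<\infty$ such that, for all $n\le N$ and $L\ge L_*$:
\begin{enumerate}[(i)]
\item If $E\in\R$ and $a\in\R^{nd}$, then
\begin{equation}
\P\bigl\{\Lambda_L^{(n)}(a)\text{ is not $(m,E)$-regular}\bigr\}\le e^{-mL}.
\end{equation}
\item If $E_1\in\R$ and $a,b\in\R^{nd}$ satisfy $d_H(a,b)\ge L$, then
\begin{equation}
\P\left\{\begin{array}{c}\text{for some $E\in[E_1-1,E_1+1]$, neither}\\
\text{$\Lambda_L^{(n)}(a)$ nor $\Lambda_L^{(n)}(b)$ is $(m,E)$-regular}
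\end{array}\right\}\le e^{-mL}.
\end{equation}
\end{enumerate}
\end{theorem}

In \cite[Theorem~1.4]{KN} one assumes \eqref{hyp} with $\theta>8Nd$ and obtains,
for each $\zeta\in(0,1)$, the bound $e^{-L^\zeta}$ for $L\ge L_\zeta$, with a mass
$m_\zeta$ and energy intervals of half-width $\delta_\zeta$. This follows on taking
$m_\zeta=m$, $\delta_\zeta=1$ and $L_\zeta=\max\{L_*,m^{-1/(1-\zeta)}\}$. These
estimates are the input for the localization results of \cite[Section~4]{KN}.

We deduce Theorem~\ref{main} from a version that keeps track of the constants.

\begin{theorem}\label{uniform}
There is $\mathcal L_0=\mathcal L_0(d,N,M,r_0)$ such that each of the following
assumptions implies the conclusions of Theorem~\ref{main}.
\begin{enumerate}[(a)]
\item There are scales $L_1,\dots,L_N\ge\mathcal L_0$ with $q_n(L_n)\le p_0(n)$ for
$n\le N$, and $L_{n-1}\le L_n/(\log L_n)^2$ for $2\le n\le N$.
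\item There is a scale $L_0\ge\mathcal L_0$ with $q_n(L_0)\le(\log L_0)^{-3n^2d}$
for $n\le N$.
\end{enumerate}
Here and in Theorem~\ref{main}, $m$ and $L_*$ depend only on $d,N,M,r_0$ and the
largest initial scale. The one exception is that, to include pairs with
$d_H(a,b)=L$, we let $L_*$ depend also on $\widetilde U$ and the support of $\rho$.
\end{theorem}

\begin{remark}\label{compare}
In \cite{KN} the constants are listed as depending on the model only through $d$
and $\|\rho\|_\infty$. The range $r_0$, which enters there as it does here, is left
implicit. We depart from that list in two further places.

The first is the exception for $d_H(a,b)=L$. It cannot be avoided:
Section~\ref{touch} shows that the listed dependence is false for such pairs, even
when $d=N=1$.

The second concerns $\mathcal L$ in Theorem~\ref{main} for $N\ge2$. Our
$\mathcal L$ depends on the model through scales at which \eqref{hyp} holds for
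fewer particles. We do \emph{not} prove that it depends on $\rho$ only through
$\|\rho\|_\infty$, unless the hypothesis is changed by logarithms as in
Theorem~\ref{uniform}. As far as we can see, the argument of \cite{KN} does not
prove this either. By way of \cite[Lemma~3.1]{KN}, the threshold for $L_0$ in
\cite[Proposition~3.2]{KN} must exceed the scale supplied by the induction
hypothesis, and that scale is itself a function of $L_0$. One breaks this circle by
using an earlier scale for fewer particles, which gives the dependence stated here.
\end{remark}

\begin{remark}\label{disorder}
The uniformity is used in \cite{KN} at high disorder, and we recover this
application. A box is suitable if $\|G_\Lambda\|\le L^{-\theta}$, so
Corollary~\ref{weg}(i) below gives
$q_n(L,\theta)\le2n\|\rho\|_\infty(L+1)^{nd}L^\theta$. Take $M=1$ and
$L_0=\mathcal L_0$. Then Theorem~\ref{uniform}(b) applies to all densities with
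$\|\rho\|_\infty$ small enough, in particular to the potential $\lambda\omega$ for
all large $\lambda$. The constants are the same for all of them, apart from the
exception for $d_H(a,b)=L$.
\end{remark}

The theorems are proved in Section~\ref{msa}, by induction on the number of
particles. The idea is to estimate moments of order $s=1/\log\ell$, where $\ell$ is
the initial scale. For fixed $s$, a bad event of fixed probability is too large to
compete with the powers of $\ell$ that the resolvent identity produces. For our $s$
these powers become constants, because $\ell^s=e$. To preserve this gain, we keep
the maximum over pairs of points inside the expectation and place all cubes on a
grid of mesh comparable to $\ell$. The number of terms in the recursion is then
bounded independently of $\ell$. We have not found this device in the literature.

The other ingredients are adaptations of known ones, and all are proved below.
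Doubling the scale and squaring a moment, with spread-out configurations treated
separately, is the scheme of \cite[Section~6]{AW}; see also \cite{FW}.
Corollary~\ref{weg}(ii) is a crude form of \cite[Theorem~2.1]{AW}, which we obtain
from Wegner's counting argument \cite{W}. The treatment of noninteracting clusters
and the two-box Wegner estimate follow \cite{CS1,CS3,KN}. The boundary case of the
latter uses the cone argument of discrete unique continuation, as in \cite{LZ}.
The passage from one energy to an interval is that of Elgart, Tautenhahn and
Veseli\'c \cite{ETV}, in the form given by Chulaevsky \cite{C1,C2}.

\section{Preliminaries}

\subsection{Wegner estimates}

Let $\Lambda\subset\Z^{nd}$ be finite and $J\subset\Z^d$. Let $\Theta_J$ be
multiplication by $\#\{i:x_i\in J\}$ on $\ell^2(\Lambda)$, and let $\chi_J$ be the
projection onto the configurations with at least one particle in $J$. We write
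$\P_J$ and $\E_J$ for integration over $(\omega_u)_{u\in J}$ alone. Adding $t$ to
these variables turns $H_\Lambda$ into $H_\Lambda+t\Theta_J$, whose ordered
eigenvalues $\lambda_1(t)\le\lambda_2(t)\le\cdots$ are nondecreasing in $t$.

\begin{lemma}\label{cross}
For $E\in\R$ and $\eps>0$,
\begin{equation}\label{crossing}
\P_J\{\lambda_j(-\eps)<E<\lambda_j(\eps)\text{ for some }j\}\le2nM|\Lambda|\eps .
\end{equation}
\end{lemma}

\begin{proof}
Let $F(\omega)$ count the eigenvalues of $H_\Lambda$ below $E$. The difference
$F(\omega-\eps1_J)-F(\omega+\eps1_J)$ is nonnegative, and is at least $1$ on the
event in \eqref{crossing}. Write it as a telescoping sum by changing one variable
at a time. The term for the site $u$ has the form
$f(\omega_u-\eps)-f(\omega_u+\eps)$, where $f$ is determined by the other
variables, is nonincreasing, and has total variation at most
$\operatorname{rank}\Theta_{\{u\}}$. Its integral against
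$\rho(\omega_u)\,d\omega_u$ is therefore at most
$2\eps M\operatorname{rank}\Theta_{\{u\}}$. These ranks sum to at most $n|\Lambda|$.
\end{proof}

\begin{corollary}\label{weg}
Let $E\in\R$.
\begin{enumerate}[(i)]
\item If $\Theta_J\ge1$, then
$\P_J\{\dist(E,\sigma(H_\Lambda))<\eps\}\le2nM|\Lambda|\eps$. In particular,
$E\notin\sigma(H_\Lambda)$ almost surely.
\item For any $J$ and $0<s\le\frac12$, almost surely
$\E_J\|\chi_JG_\Lambda(E)\chi_J\|^s\le2(2nM|\Lambda|)^s$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\Theta_J\ge1$, every $\lambda_j$ increases at rate at least $1$, and (i)
follows from \eqref{crossing}.

For (ii), suppose that $E\notin\sigma(H_\Lambda)$ and
$\|\chi_JG_\Lambda\chi_J\|>1/\eps$. The symmetric matrix
$\Theta_J^{1/2}G_\Lambda\Theta_J^{1/2}$ also has norm greater than $1/\eps$, so it
has an eigenvalue $-1/t_0$ with $|t_0|<\eps$. If $\phi$ is a corresponding
eigenvector, then $\psi=G_\Lambda\Theta_J^{1/2}\phi$ is nonzero and
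$(H_\Lambda+t_0\Theta_J-E)\psi=0$. Hence $\lambda_j(t_0)=E$ for some $j$. The
polynomial $t\mapsto\det(H_\Lambda+t\Theta_J-E)$ is nonzero at $0$, so $\lambda_j$
cannot equal $E$ on an interval. Thus $\lambda_j(-\eps)<E<\lambda_j(\eps)$.

By \eqref{crossing}, $X=\|\chi_JG_\Lambda\chi_J\|$ satisfies
$\P_J\{X>\tau\}\le C/\tau$ with $C=2nM|\Lambda|$. Integration gives
$\E_JX^s\le C^s/(1-s)$.
\end{proof}

\begin{lemma}\label{two}
Let $L\ge2^{nd+3}$ and $d_H(a,b)\ge L$. Let $\sigma_a,\sigma_b$ be the spectra in
the boxes $\Lambda_L^{(n)}(a)$, $\Lambda_L^{(n)}(b)$. Then for $\eta>0$
\begin{equation}
\P\{\dist(\sigma_a,\sigma_b)<\eta\}\le C(L+1)^{3nd}\eta .
\end{equation}
If $d_H(a,b)>L$, then $C=2nM$. If $d_H(a,b)=L$, then $C$ depends only on
$d,n,M,\widetilde U$ and the support of $\rho$.
\end{lemma}

\begin{proof}
Exchanging $a$ and $b$ if necessary, choose $i$ with $\dist(a_i,S_b)=d_H(a,b)$, and
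put $\Lambda=\Lambda_L^{(n)}(a)$. If $d_H(a,b)>L$, let
$J=\{u:\|u-a_i\|\le L/2\}$. Then $\Theta_J\ge1$, while $\sigma_b$ does not involve
the variables in $J$. Apply Corollary~\ref{weg}(i) to each of the at most
$(L+1)^{nd}$ points of $\sigma_b$.

If $d_H(a,b)=L$, the boxes may share sites, and we take
$J=\{u:\|u-a_i\|<L/2\}$. Again $\sigma_b$ does not involve the variables in $J$,
but now we know only that $\Theta_J\ge1$ off the faces of $\Lambda$.

Let $\psi$ be a normalized eigenvector of $H_\Lambda+t\Theta_J$ with $|t|\le1$, and
let $e$ be a unit lattice vector with $x,x+e\in\Lambda$. The eigenvalue equation at
$x+e$ yields a point $x'\in\Lambda$ with
\[
x'\ne x,\qquad\|x'-(x+e)\|_1\le1,\qquad|\psi(x')|\ge|\psi(x)|/K,
\]
where $K\ge1$ depends only on $d,n,\widetilde U$ and the support of $\rho$. The
step from $x$ to $x'$ advances by $1$ or $2$ in the direction $e$, and changes each
other coordinate by at most $1$.

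Start at a maximum of $|\psi|$. For $j=1,\dots,nd$ in turn, make $2^{nd-j}$ steps
along the $j$th axis, toward the farther face. The $j$th coordinate is then at
least $2^{nd-j}$ away from both faces, and only $2^{nd-j}-1$ steps remain. So the
final point lies on no face, and
$\langle\psi,\Theta_J\psi\rangle\ge\kappa/|\Lambda|$ with $\kappa=K^{-2^{nd+1}}$.

By first-order perturbation theory, each $\lambda_j$ increases on $[-1,1]$ at rate
at least $\kappa/|\Lambda|$. Put $\eps=\eta|\Lambda|/\kappa$. If $\eps\le1$, then
$\dist(E,\sigma_a)<\eta$ implies the event in \eqref{crossing}, and we sum over
$E\in\sigma_b$. This proves the lemma with $C=(1+2nM)/\kappa$, a choice that makes
it trivial for $\eps>1$.
\end{proof}

\subsection{Covering by suitable boxes}

For $A\subset\Lambda$, let $\partial A$ be the set of nearest-neighbor pairs
$(w,w')$ with $w\in A$ and $w'\in\Lambda\setminus A$, so that
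$|\partial A|\le2nd|\Lambda|$. The resolvent identity gives
\begin{equation}\label{res}
G_\Lambda(x,y)=\sum_{(w,w')\in\partial A}G_A(x,w)\,G_\Lambda(w',y),
\qquad x\in A,\ y\in\Lambda\setminus A .
\end{equation}
When $E$ is fixed, we discard the null event that it is an eigenvalue in some
finite volume.

\begin{lemma}\label{cover}
Let $E\in\R$ and $\ell=\lfloor L\rfloor\ge\max\{20,nd\,2^{nd}\}$. Let
$\Lambda\subset\Z^{nd}$ be a rectangle with sides in $[\ell,Y\ell]$. Outside an
event of probability at most $(3Y)^{nd}q_n(L)$,
\begin{equation}
|G_\Lambda(x,y)|\le\ell^{-j}\|G_\Lambda\|
\qquad\text{whenever $j\in\N$ and $\|x-y\|\ge2j\ell$.}
\end{equation}
\end{lemma}

\begin{proof}
In each factor $[\alpha,\beta]$ of $\Lambda$, take the subintervals of length
$\ell$ that start at $\beta-\ell$ or at a point
$\alpha+i\lfloor\ell/2\rfloor\le\beta-\ell$, $i=0,1,\dots$. Their products are at
most $(3Y)^{nd}$ cubes, each of which is a box of side $L$. Suppose that all of
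them are $(nd+1,E)$-suitable.

Given $x\in\Lambda$, one of these cubes, say $A$, contains all points of $\Lambda$
within distance $\ell/4$ of $x$. Indeed, for each coordinate $\xi$ of $x$, use the
last starting point not exceeding $\max\{\alpha,\xi-\ell/4\}$. For
$(w,w')\in\partial A$ we then have $\|w-x\|>\ell/4-1\ge L/100$ and
$\|w'-x\|\le2\ell$. Since $|\partial A|\le2nd(\ell+1)^{nd-1}\le\ell^{nd}$, the
identity \eqref{res} gives
\[
|G_\Lambda(x,y)|\le\ell^{-1}\max_{\|w'-x\|\le2\ell}|G_\Lambda(w',y)|
\qquad\text{if }\|x-y\|\ge2\ell .
\]
Iterate this $j$ times.
\end{proof}

\section{The multiscale analysis}\label{msa}

The induction on the number of particles carries a single-energy statement.

\begin{definition}
Given $m>0$, we say that $\Loc_n(m)$ holds if, for all $E$ and $L$ and every
rectangle $\Lambda\subset\Z^{nd}$ with sides in $[1/m,L]$,
\begin{equation}\label{loc}
\P\Bigl\{\max_{\|x-y\|\ge L/100}|G_\Lambda(E;x,y)|>e^{-mL}\Bigr\}\le e^{-mL}.
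\end{equation}
\end{definition}

This property is preserved when $m$ is decreased. Fix $n$ and a scale $L_n$ with
\begin{equation}\label{ell}
\ell:=\lfloor L_n\rfloor\ge\max\{e^4,\ M,\ nr_0,\ nd\,2^{nd}\}.
\end{equation}
Through the end of Subsection~\ref{single} we assume the following, which is void
for $n=1$.

\begin{induction}
$\Loc_j(\mu)$ holds for $j=1,\dots,n-1$, with some $\mu$ such that
$\mu\ell\ge16n^2d\log\ell$.
\end{induction}

\begin{proposition}\label{step}
There are $p_0(n),c_n>0$, depending only on $d$ and $n$, such that
$q_n(L_n)\le p_0(n)$ implies $\Loc_n(c_n/\ell)$.
\end{proposition}

Fix $E\in\R$ and put $s=1/\log\ell\le\frac14$. For $k\ge3$ let
\[
R_k=(2^k-4)\ell,\qquad\text{so that}\qquad R_{k+1}=2R_k+4\ell
\quad\text{and}\quad 2^{k-1}\ell\le R_k\le2^k\ell .
\]
Let $\mathcal R_k$ be the set of rectangles in $\Z^{nd}$ with sides in
$[\ell,2^{k+8}\ell]$. We measure separation by
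\[
D(x,y)=\min\bigl\{\diam(S_x\cup S_y),\ 2\|x-y\|\bigr\},
\]
which lies between $\|x-y\|$ and $2\|x-y\|$. The recursion concerns
\begin{equation}
g_k(\Lambda)=\max_{D(x,y)\ge R_k}|G_\Lambda(x,y)|,\qquad
a_k=\sup_{\Lambda\in\mathcal R_k}\E\,g_k(\Lambda)^s,
\end{equation}
where an empty maximum is $0$.

We write $X\lesssim X'$ if $X\le B^kX'$ for all $k\ge3$, with $B$ depending
\emph{only on $d$ and $n$}. If $\Lambda\in\mathcal R_{k+1}$, and in particular if
$\Lambda\in\mathcal R_k$, then $|\Lambda|\lesssim\ell^{nd}$. Since $\ell^s=e$ and
$M\le\ell$, Corollary~\ref{weg}(ii) gives
\begin{equation}\label{apriori}
|\Lambda|^s\lesssim1,\qquad\E_J\|\chi_JG_\Lambda\chi_J\|^s\lesssim1,\qquad
\E\|G_\Lambda\|^{2s}\lesssim1 .
\end{equation}
Consequently, if $0\le X\le\|G_\Lambda\|$, and $X\le\eps\|G_\Lambda\|$ outside an
event $\mathcal B$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{CS}
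\E X^s\lesssim\eps^s+\P(\mathcal B)^{1/2}.
\end{equation}

\subsection{The initial estimate}

\begin{lemma}\label{initial}
We have $a_k\lesssim e^{-2^{k-3}}+q_n(L_n)^{1/2}$.
\end{lemma}

\begin{proof}
If $D(x,y)\ge R_k$, then $\|x-y\|\ge2^{k-2}\ell$. Apply Lemma~\ref{cover} with
$Y=2^{k+8}$ and $j=2^{k-3}$. Then use \eqref{CS} with $\eps=\ell^{-j}$, for which
$\eps^s=e^{-j}$.
\end{proof}

\subsection{Partially interactive configurations}

\begin{lemma}\label{PI}
For $\Lambda\in\mathcal R_{k+1}$, let $h$ be the maximum of $|G_\Lambda(x,y)|$ over
the pairs with $\|x-y\|\ge R_k$ and $\diam S_x>R_k/2$. Then
$\E\,h^s\lesssim e^{-2^k}$.
\end{lemma}

\begin{proof}
There are no such pairs if $n=1$, so let $n\ge2$. Put
$r=\lfloor R_k/(8n)\rfloor\ge2^k\ell/(32n)$. The condition on $\mu$ gives
\begin{equation}\label{mur}
\min\{r,\ell\}\ge1/\mu,\qquad e^{-2\mu r}\le\ell^{-nd2^k}.
\end{equation}

Fix $x\in\Lambda$ with $\diam S_x>R_k/2$. Its particles split into two nonempty
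groups at distance greater than $R_k/(2n)$, since otherwise we would have
$\diam S_x\le(n-1)R_k/(2n)$. Write $x=(x^1,x^2)$ accordingly, and let
\[
A=\{w\in\Lambda:\|w-x\|\le r\}=A_1\times A_2 .
\]
The rectangles $A_1,A_2$ have sides in $[1/\mu,2r]$, and
$\dist(\Pi A_1,\Pi A_2)>R_k/(4n)\ge r_0$. Hence
$H_A=H_{A_1}\otimes I+I\otimes H_{A_2}$, with $H_{A_1}$ and $H_{A_2}$ independent.
Expanding in an orthonormal eigenbasis $(\phi_j)$ of $H_{A_2}$, and using
$\sum_j|\phi_j(x^2)\phi_j(w^2)|\le1$, we get
\[
|G_A(E;x,w)|\le\max_{\lambda\in\sigma(H_{A_2})}|G_{A_1}(E-\lambda;x^1,w^1)| .
\]
The same holds with the two groups exchanged.

If $(w,w')\in\partial A$, then $\|w^1-x^1\|=r$ or $\|w^2-x^2\|=r$. Condition on the
potential of one group and apply \eqref{loc}, with $L=2r$ and $m=\mu$, to the other
group at each of the energies $E-\lambda$. This gives
\[
\P\Bigl\{\max_{(w,w')\in\partial A}|G_A(x,w)|>e^{-2\mu r}\Bigr\}
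\le2|\Lambda|e^{-2\mu r}.
\]
Let $\mathcal B$ be the union of these events over $x$. By \eqref{mur} and
$\log\ell\ge4$,
\[
\P(\mathcal B)\le2|\Lambda|^2\ell^{-nd2^k}\lesssim\ell^{-2^{k-1}}\le e^{-2^{k+1}}.
\]
Outside $\mathcal B$, \eqref{res} gives $h\le\eps\|G_\Lambda\|$ with
$\eps=2nd|\Lambda|\ell^{-nd2^k}$. As $\eps^s\lesssim e^{-2^k}$, the lemma follows
from \eqref{CS}.
\end{proof}

\subsection{Doubling the scale}

\begin{lemma}\label{double}
We have $a_{k+1}\lesssim a_k^2+e^{-2^k}$.
\end{lemma}

\begin{proof}
Let $\Lambda\in\mathcal R_{k+1}$ and $D(x,y)\ge R_{k+1}$, so that
$\|x-y\|\ge R_k$. If $S_x$ or $S_y$ has diameter greater than $R_k/2$, then
$|G_\Lambda(x,y)|\le h$, with $h$ as in Lemma~\ref{PI}.

Otherwise there are $u\in S_x$ and $v\in S_y$ with $\|u-v\|\ge R_{k+1}$. Choose
$\bar u,\bar v\in\ell\Z^d$ within distance $\ell/2$ of $u,v$. Let
$Q,Q'\subset\Z^d$ be the cubes of radius $R_k+\ell$ about $\bar u,\bar v$; then
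$\dist(Q,Q')\ge\ell$. Put
\[
A=\Lambda\cap Q^n,\qquad A'=\Lambda\cap(Q')^n,\qquad J=\Z^d\setminus(Q\cup Q').
\]
Every particle of $x$ is within $R_k$ of $\bar u$, so $A$ contains all points of
$\Lambda$ within distance $\ell$ of $x$. Therefore $A\in\mathcal R_k$.

Let $(w,w')\in\partial A$. For some $i$ we have $\|w_i-\bar u\|=R_k+\ell$ and
$w_i'\in J$. Then $\|w_i-u\|\ge R_k$ and $\|w_i-x_i\|\ge R_k/2$, so that
$D(x,w)\ge R_k$. The corresponding statements hold for $y$ and $A'$.

Now use \eqref{res} at $x$ with the set $A$, and then at $y$ with the set $A'$:
\[
G_\Lambda(x,y)=\sum_{(w,w')\in\partial A}\ \sum_{(z,z')\in\partial A'}
G_A(x,w)\,G_\Lambda(w',z')\,G_{A'}(z,y).
\]
Both $w'$ and $z'$ have a particle in $J$. Hence
\begin{equation}\label{three}
|G_\Lambda(x,y)|\le(2nd|\Lambda|)^2\,g_k(A)\,g_k(A')\,\|\chi_JG_\Lambda\chi_J\| .
\end{equation}

The factors $g_k(A)$ and $g_k(A')$ involve only the variables in $Q$ and in $Q'$,
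respectively. Integrate first over the variables in $J$, using \eqref{apriori}, and
then use independence. This shows that the $s$th moment of the right side of
\eqref{three} is $\lesssim a_k^2$.

That right side depends on $x,y$ only through $\bar u,\bar v$. These are points of
$\ell\Z^d$ within $\ell/2$ of $\Pi\Lambda$, so at most $n^2(2^{k+9}+2)^{2d}\lesssim1$
pairs occur. Summing over them gives
$\E\,g_{k+1}(\Lambda)^s\lesssim a_k^2+\E\,h^s$, and Lemma~\ref{PI} finishes the
proof.
\end{proof}

\subsection{The single energy estimate}\label{single}

\begin{proof}[Proof of Proposition~\ref{step}]
By Lemmas~\ref{initial} and \ref{double}, there is $B=B(d,n)\ge2$ such that, for
$k\ge3$,
\begin{equation}\label{rec}
a_k\le B^k\bigl(e^{-2^{k-3}}+q_n(L_n)^{1/2}\bigr),\qquad
a_{k+1}\le B^k\bigl(a_k^2+e^{-2^k}\bigr).
\end{equation}
Choose $k_0\ge3$ so that $2eB^{2k+3}\le e^{2^{k-3}}$ for all $k\ge k_0$, and set
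\[
p_0(n)=\bigl(2eB^{2k_0+2}\bigr)^{-2},\qquad\gamma=2^{-k_0},\qquad
\eps_k=B^{-k-2}e^{-\gamma2^k}.
\]
The first inequality in \eqref{rec} gives $a_{k_0}\le\eps_{k_0}$. For $k\ge k_0$ we
have $B^k\eps_k^2=\eps_{k+1}/B$ and $B^ke^{-2^k}\le\eps_{k+1}/2$. So the second
inequality gives, by induction,
\[
a_k\le\eps_k\le e^{-\gamma2^k}\qquad\text{for all }k\ge k_0 .
\]

Put $c_n=\gamma/400$ and $m=c_n/\ell$, and let $\Lambda$ have sides in $[1/m,L]$.
Then $L/100\ge R_{k_0}$. Let $k$ be the largest index with $R_k\le L/100$. Since
$L\le200\cdot2^k\ell$, we have $\Lambda\in\mathcal R_k$ and $\gamma2^k\ge2mL$. The
maximum in \eqref{loc} is at most $g_k(\Lambda)$, and by Markov's inequality
\[
\P\{g_k(\Lambda)>e^{-mL}\}\le e^{smL}a_k\le e^{-mL}.\qedhere
\]
\end{proof}

\subsection{The energy interval estimate}

\begin{proposition}\label{interval}
If $\Loc_n(\mu)$ holds, then (i) and (ii) of Theorem~\ref{main} hold for this $n$,
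with $m=\mu/10$. The scale $L_*$ depends only on $d,n,\mu$ and the constant $C$ of
Lemma~\ref{two}.
\end{proposition}

\begin{proof}
For $L\ge2+1/\mu$, the bound \eqref{loc} applies to every box of side $L$. This
gives (i), because $\|x-y\|\le L$ in such a box.

For (ii), put $\eps=e^{-\mu L}$. Let $f_a(E)$ be the maximum in \eqref{loc} for
$\Lambda=\Lambda_L^{(n)}(a)$, with $f_a=\infty$ on $\sigma_a$. By Fubini's theorem,
the set
\[
\mathcal E_a=\{E\in[E_1-2,E_1+2]:f_a(E)>\eps\}
\]
has expected Lebesgue measure at most $4\eps$. So, outside an event of probability
$8\eps^{1/2}$, both $\mathcal E_a$ and $\mathcal E_b$ have measure less than
$\eps^{1/2}$.

Assume this, and let $|E-E_1|\le1$ with $\dist(E,\sigma_a)\ge2\eps^{1/8}$. There is
$E'$ with $|E-E'|\le\eps^{1/2}$ and $f_a(E')\le\eps$. As
$\dist(E',\sigma_a)\ge\eps^{1/8}$, we get, for large $L$,
\[
f_a(E)\le f_a(E')+|E-E'|\,\|G_\Lambda(E)\|\,\|G_\Lambda(E')\|
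\le\eps+\tfrac12\eps^{1/4}\le e^{-mL}.
\]
Thus $\Lambda_L^{(n)}(a)$ is $(m,E)$-regular. The same argument applies to $b$. So
if neither box is regular at some $E\in[E_1-1,E_1+1]$, then
$\dist(\sigma_a,\sigma_b)<4\eps^{1/8}$. By Lemma~\ref{two}, the probability in (ii)
is at most
\[
8\eps^{1/2}+4C(L+1)^{3nd}\eps^{1/8},
\]
which is less than $\eps^{1/10}=e^{-mL}$ for large $L$.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem~\ref{uniform}]
Assume (a), and let $c=\min_{n\le N}c_n$. We show by induction on $n$ that
$\Loc_n(c/L_n)$ holds. If it holds for fewer particles, we may take
$\mu=c/L_{n-1}$, and then $\mu\lfloor L_n\rfloor\ge\frac c2(\log L_n)^2$. For
$\mathcal L_0$ large, both \eqref{ell} and the induction hypothesis are therefore
satisfied, and Proposition~\ref{step} applies. Hence $\Loc_n(c/L_N)$ holds for all
$n\le N$, and Proposition~\ref{interval} gives the conclusions with $m=c/(10L_N)$.

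Assume (b). We check (a) for the scales $L_n=L_0(\log L_0)^{3(n-1)}$, enlarging
$\mathcal L_0$ as needed. The separation of scales and the case $n=1$ are clear.
For $n\ge2$, let $\Lambda$ be a box of side $L_n$. Apply Lemma~\ref{cover} with
$L=L_0$, $Y=2(\log L_0)^{3(n-1)}$ and $j=4nd+4$. For large $L_0$ we have
$2j\ell\le L_n/100$ and $L_n\le\ell^2$. So, outside the event of that lemma,
$\Lambda$ is $(nd+1,E)$-suitable provided $\|G_\Lambda\|\le L_n^{nd+1}$. With
Corollary~\ref{weg}(i) this gives
\[
q_n(L_n)\le6^{nd}(\log L_0)^{-3nd}+2^{nd+1}nM/L_n\le p_0(n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $\theta\ge nd+1$, \eqref{hyp} implies that $L_0$ belongs to each of the sets
$T_n=\{L:q_n(L)\le p_0(n)\}$, $n\le N$. If $N=1$, take $\mathcal L=\mathcal L_0$
and apply Theorem~\ref{uniform}(a). Let $N\ge2$. If one of $T_1,\dots,T_{N-1}$ is
bounded, then \eqref{hyp} fails for all large $L_0$, and any large $\mathcal L$
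will do. Otherwise choose $L_n\in T_n$, $n<N$, successively, as large and as
separated as Theorem~\ref{uniform}(a) requires. Take $\mathcal L\ge\mathcal L_0$
such that $L/(\log L)^2\ge L_{N-1}$ for all $L\ge\mathcal L$. Then
Theorem~\ref{uniform}(a) applies with $L_N=L_0$.
\end{proof}

\section{Touching boxes}\label{touch}

We justify the first point of Remark~\ref{compare}. Let $d=N=1$. By
Remark~\ref{disorder}, we may fix $W$ so large that all densities with
$\|\rho\|_\infty=1/W$ satisfy (i) of Theorem~\ref{main} with the same constants.
Given $\theta$, they then all satisfy \eqref{hyp} at every sufficiently large scale
$L_0$.

Fix any $m>0$, any $0<\delta\le W/2$ and any integer $L\ge3$. For
$\lambda>\max\{W,1/\delta\}$, let $\rho$ be the uniform density on
$[0,W-W/L]\cup[\lambda,\lambda+W/L]$. The boxes $\{0,\dots,L\}$ and
$\{-L,\dots,0\}$ have centers at distance exactly $L$. Consider the event
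\[
\omega_0\le\delta,\qquad\omega_1,\omega_{-1}\ge\lambda,\qquad
\omega_u\le W\ \text{ for }2\le|u|\le L .
\]
Its probability is at least $e^{-2}\delta/(WL^2)$.

On this event put $E=2+\omega_0-1/\lambda\in[2-\delta,2+\delta]$ and
$D_j=\det(H_{\{j,\dots,L\}}-E)$. As $\lambda\to\infty$ we have, uniformly on the
event, $D_2,D_3=O(1)$, and so
\[
D_1=(2+\omega_1-E)D_2-D_3=\lambda D_2+O(1),\qquad
D_0=\lambda^{-1}D_1-D_2=O(1/\lambda).
\]
Either $D_0=0$ or $|G_{\{0,\dots,L\}}(E;0,L)|=1/|D_0|$. For large $\lambda$,
therefore, $\{0,\dots,L\}$ is not $(m,E)$-regular. By the same computation, neither
is $\{-L,\dots,0\}$.

Since $e^{-2}\delta/(WL^2)>e^{-L^\zeta}$ for large $L$, no constants
$L_\zeta,\delta_\zeta,m_\zeta$ that depend on $\rho$ only through
$\|\rho\|_\infty$ can give the two-box estimate for pairs with $d_H(a,b)=L$.

\end{document}
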